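\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[A Length Bound for Orthogonal Geodesic Chords]{A Short Proof of a Length Bound for Orthogonal Geodesic Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete Riemannian manifold and $N$ a closed submanifold. Beach, Contreras-Peruyero, Griffin, Rotman and Searle showed that a non-trivial $i$-parameter family of curves with endpoints on $N$ yields a geodesic chord orthogonal to $N$ of length at most $2c(2i+1)$, where $c$ measures the cost of shortening loops based on $N$. We give a short proof of their theorem, in which one explicit homotopy, defined by a partition of unity, replaces the induction on skeleta. The proof uses the loop shortening hypothesis at only one base point.
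\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold and let $N\subsetneq M$ be a closed submanifold, that is, a compact submanifold without boundary. A {\em geodesic chord orthogonal to $N$} is a non-constant geodesic segment that has both endpoints on $N$ and is perpendicular to $N$ at both. Write $I=[0,1]$, and let $\Omega_NM$ be the space of paths $I\to M$ that begin and end on $N$. It contains $N$ as the set of point curves.

Every non-trivial class in $\pi_i(\Omega_NM,N)$ gives rise to an orthogonal chord. In \cite{BCGRS}, I. Beach, H. Contreras-Peruyero, E. Griffin, R. Rotman and C. Searle bounded the length of such a chord under a hypothesis that they call the {\em effective loop shortening property}. It asks that based loops of length up to slightly more than $2ka$ can be shortened to length $(2k-2)a$ without ever exceeding length $c$, see Definition \ref{def:shortening}. Our purpose is to give a simpler proof of their main theorem, which we obtain in the following slightly stronger form.

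\begin{thm}\label{thm:main}
Let $M$ be a complete Riemannian manifold, $N\subsetneq M$ a closed submanifold, and $f$ a representative of a non-trivial class in $\pi_i(\Omega_NM,N)$, where $i>0$. Let $V\subseteq M$ be a set of finite extrinsic diameter $d$ containing $N$ and all the curves of $f$. Assume that $V$ has the effective loop shortening property with parameters $c$, $a$ and $k$, restricted to $N$ or merely to one point of $V$. Then some geodesic chord orthogonal to $N$ has length at most
$$2(i+1)(c+d)<2c(2i+1).$$
\end{thm}

\noindent Theorem 1.1 of \cite{BCGRS} is the bound $2c(2i+1)$ under the property restricted to $N$. We also recover the principal application in that paper, \cite[Theorem 1.2]{BCGRS}, with smaller constants.

\begin{thm}\label{thm:sphere}
Suppose that $N\subsetneq M$ is an embedded $2$-sphere, of area $A$ and intrinsic diameter $D$, in a closed connected Riemannian $n$-manifold of diameter $d$. Then some geodesic chord orthogonal to $N$ has length at most
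$$n(6d+8D+2656\sqrt{A}).$$
\end{thm}

\subsection{Background and Motivation}

The existence theory for orthogonal chords is classical. W. Bos treated disks with convex boundary in \cite{Bos}, and H. Gluck and W. Ziller treated compact manifolds with convex boundary in \cite{GZ}, in connection with periodic motions of mechanical systems. For chords with endpoints on a submanifold, see the work of K. Grove \cite{Grove} and X. Zhou \cite{Zhou}. To make a min-max argument of this kind quantitative, one must represent a homotopy class by a family of short curves.

In \cite{Gromov}, M. Gromov showed that on a closed simply connected manifold, every $i$-dimensional homology class of loops can be represented by loops of length at most $Ci$, where $C$ depends on the metric. In \cite{NR}, A. Nabutovsky and R. Rotman discovered that controlled shortenings of individual based loops suffice to shorten whole families, even when nearby loops are shortened in unrelated ways. Their method was developed further by Rotman in \cite{Rotman} and by Beach, Contreras-Peruyero, Rotman and Searle in \cite{BCRS}. Both approaches are revisited by J. Block, F. Manin and S. Weinberger in \cite{BMW}.

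The proof in \cite{BCGRS} follows the method of \cite{NR,BCRS}. The family is subdivided into thin strips, the curves over the vertices are shortened, and short curves are then filled in over the cells, one dimension at a time. Each filling has to agree with those already made on the boundary of its cell, and a homotopy back to the original family has to be carried through the induction, see \cite[Lemmas 3.7--3.9]{BCGRS}. This is the part of the argument that we replace.

\subsection{Outline of Proof of Theorem \ref{thm:main}}

The hypothesis is used only to show that each single curve $f_x$, however long, can be contracted to a point so that every point of the curve travels a distance of at most about $c+d$. This step, Lemma \ref{lem:tether}, is the curve shortening process of \cite{NR}, which also appears in \cite[Lemmas 3.3 and 3.4]{BCGRS}. We prove it in full. The same contraction serves for all nearby curves, so the parameter disk $D^i$ is covered by open sets $U_j$, each with its own contraction, and at most $i+1$ of them contain any given point.

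We never interpolate between different contractions. Instead, a partition of unity cuts $f_x$ into consecutive arcs, one for each $U_j$ containing $x$, and {\em each contraction acts only on its own arc}. That arc is replaced by the trajectories of its two endpoints. The new curve therefore consists of at most $2(i+1)$ trajectories, and the min-max principle finishes the proof.

Cutting a path at the partial sums of a partition of unity is the device by which W. Hurewicz patched together local lifting functions in \cite{Hurewicz}. Collapsing all but about $i$ short pieces of each curve is in the spirit of Gromov's argument. Our contribution is to observe that Hurewicz's device controls length, and so produces the short family and the homotopy to it in a single step.

\subsection{Organization}

Section \ref{sec:sweepouts} fixes conventions and recalls the standard min-max principle. Theorem \ref{thm:main} is proven in Section \ref{sec:main}, and Theorem \ref{thm:sphere} is deduced from it in Section \ref{sec:application}.

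\section{Sweepouts and the Min-Max Principle}\label{sec:sweepouts}

Paths are continuous maps $I\to M$, and spaces of paths carry the uniform topology. We write $\ell(\alpha)$ for the length of $\alpha$, $\overline{\alpha}$ for its reverse, and $\alpha*\beta$ for $\alpha$ followed by $\beta$. Rebracketing a concatenation, or inserting a constant piece, is achieved by a homotopy that does not change length, and we do so without comment.

For $i\geq0$, an {\em $i$-parameter sweepout} is a continuous map
$$f:(D^i,\partial D^i)\to(\Omega_NM,N),\qquad x\mapsto f_x.$$
Homotopies of sweepouts are homotopies of maps of pairs. A sweepout is {\em non-trivial} if it is not homotopic to one that consists of point curves. For $i>0$, this says exactly that its class in $\pi_i(\Omega_NM,N)$ is non-trivial.

Given a compact family of paths, choose a partition of $I$ that cuts all of them into arcs of diameter less than the injectivity radius. Replacing a growing initial portion of each arc by the minimizing geodesic between its ends deforms the paths into their {\em inscribed polygons}, as in \cite[\S\S16--17]{Milnor}. This homotopy fixes endpoints and point curves, and it does not increase length. In particular, one obtains the same homotopy classes by using only piecewise differentiable paths, as is done in \cite{BCGRS}.

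The next statement is the classical min-max principle, see \cite{Grove,Zhou}. We recall its proof by finite-dimensional approximation so that our account is self-contained.

\begin{prop}\label{prop:minmax}
Let $L>0$, and suppose that no geodesic chord orthogonal to $N$ has length at most $L$. Then every sweepout by curves of length at most $L$ is homotopic, through such sweepouts, to one that consists of point curves.
\end{prop}

\begin{proof}
Pass to inscribed polygons. Their side lengths are continuous in $x$, so after a further homotopy all curves have constant speed, which is at most $L$. Choose $m$ so that $(L+1)/\sqrt m$ is less than the injectivity radius throughout the closed $(L+1)$-neighborhood of $N$, which is compact. On $N\times M^{m-1}\times N$, let
$$E(y_0,\dots,y_m)=m\sum_{j=1}^m\dist(y_{j-1},y_j)^2 .$$
The set $P=\{E\le L^2\}$ is compact, and $E$ is smooth near it. A point of $P$ determines a geodesic polygon in $\Omega_NM$ that passes through $y_j$ at time $j/m$ and has length at most $\sqrt E$. Inscribing polygons once more, at the times $j/m$, moves the sweepout into $P$.

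By the first variation formula, a critical point in $P$ with $E>0$ is an orthogonal chord of length $\sqrt E$, so there are none. Hence, for any $\epsilon>0$, the negative gradient flow of $E$ carries $P$ into $\{E\le\epsilon^2\}$ in finite time, and it fixes the point curves. If $\epsilon$ is small, the retraction of a tubular neighborhood then pushes all the curves into $N$ while keeping them shorter than $L$. Finally, shrink each curve along itself to its initial point.
\end{proof}

\noindent If an orthogonal chord exists, then a shortest one exists. Indeed, the unit normal bundle of $N$ is compact, and a tubular neighborhood gives a positive lower bound for the lengths of chords.

\section{Proof of the Main Result}\label{sec:main}

We first recall the hypothesis from \cite[Definition 3.1]{BCGRS}.

\begin{definition}[{\bf Effective Loop Shortening Property}]\label{def:shortening}
Let $K\subseteq V\subseteq M$, where $V$ has extrinsic diameter $d$, and let $a\ge d$, $k\ge1$ and $c>2ka$. The set $V$ has the {\em effective loop shortening property with parameters $c$, $a$ and $k$, restricted to $K$}, if the following holds for some $\delta\in(0,c-2ka]$. For each $p\in K$, every piecewise differentiable loop in $M$ based at $p$ of length at most $2ka+\delta$ is homotopic to one of length at most $(2k-2)a$, through loops based at $p$ of length at most $c$.
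\end{definition}

\noindent Here only the base point of a loop is constrained. The wording of the restricted property in \cite{BCGRS} speaks of loops in $V$. However, the proof of Lemma 3.4 there applies it to loops built from minimizing geodesics of $M$ and from loops already shortened in $M$, and these need not lie in $V$. We have therefore stated the property in the form in which it is used there. When $V=M$, as in all the applications in \cite{BCGRS}, the two wordings agree.

\begin{definition}[{\bf Tether}]
An {\em $(r,\epsilon)$-tether} for a path $\eta$ is a continuous family of paths $\{\beta_t\}_{t\in I}$ with a common initial point, such that $\ell(\beta_t)\le r$ and $\dist(\beta_t(1),\eta(t))<\epsilon$ for all $t\in I$.
\end{definition}

Our first lemma produces a tether by alternately paying out a little length and reeling it back in.

\begin{lem}\label{lem:tether}
Suppose that $V$ has extrinsic diameter $d$ and has the effective loop shortening property with parameters $c$, $a$ and $k$, restricted to a point $p\in V$. Then every path $\eta$ in $V$ has a $(c+d,\epsilon)$-tether for every $\epsilon>0$.
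\end{lem}

\begin{proof}
Choose $0=t_0<\dots<t_m=1$ so that each $\eta([t_j,t_{j+1}])$ has diameter less than $\min\{\delta,\epsilon/2\}$. We define $\beta_t$ on one interval after another, so that $\beta_{t_j}$ is a piecewise differentiable path from $p$ to $\eta(t_j)$ of length at most $(2k-1)a$. For $\beta_0$, take a minimizing geodesic.

Given $\beta_{t_j}$, let $e$ be a minimizing geodesic from $\eta(t_j)$ to $\eta(t_{j+1})$, and let $\sigma$ be one from $p$ to $\eta(t_{j+1})$. Since $\ell(\sigma)\le d\le a$, the loop $\alpha=\beta_{t_j}*e*\overline{\sigma}$ has length at most $2ka+\delta\leq c$. By hypothesis, it can be shortened to a loop $\gamma$ of length at most $(2k-2)a$. As $t$ runs through $[t_j,t_{j+1}]$, let $\beta_t$ run through the three homotopies
$$\beta_{t_j}\ \rightsquigarrow\ \beta_{t_j}*e\ \rightsquigarrow\ \beta_{t_j}*e*\overline{\sigma}*\sigma=\alpha*\sigma\ \rightsquigarrow\ \gamma*\sigma .$$
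The first extends the path along $e$, the second grows $\overline{\sigma}*\sigma$ along itself, and the third shortens $\alpha$. All lengths are at most $c+d$. The endpoint stays on $e$, and hence at distance less than $\epsilon$ from $\eta(t)$. Lastly, $\beta_{t_{j+1}}=\gamma*\sigma$ has length at most $(2k-1)a$, so the construction continues.
\end{proof}

The second lemma passes from single curves to families. No relation is assumed between the tethers of different curves.

\begin{lem}\label{lem:short}
Let $f$ be an $i$-parameter sweepout, and let $\epsilon>0$ be less than the injectivity radius of $M$ at every point $f_x(t)$. If each curve $f_x$ has an $(r,\epsilon)$-tether, then $f$ is homotopic to a sweepout by curves of length at most $2(i+1)(r+\epsilon)$.
\end{lem}

\begin{proof}
After a radial reparameterization of $D^i$, we may assume that $f_x$ is a point curve for all $x$ in an open collar of $\partial D^i$. Then every $x_0\in D^i$ has an open neighborhood $U$ and a continuous map $h:U\times I\times I\to M$ such that
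\begin{enumerate}
\item[(a)] $h(x,t,0)=f_x(t)$;
\item[(b)] $h(x,t,1)$ does not depend on $t$;
\item[(c)] each path $s\mapsto h(x,t,s)$ has length at most $r+\epsilon$; and
\item[(d)] $h(x,\cdot,\cdot)$ is constant if $x\in\partial D^i$.
\end{enumerate}
Indeed, if $x_0\in\partial D^i$, let $U$ be the collar and let $h(x,t,s)=f_x(t)$. Otherwise, take a tether $\{\beta_t\}$ for $f_{x_0}$, and let $U$ be the set of interior points $x$ with $\max_t\dist(\beta_t(1),f_x(t))<\epsilon$. Let $h(x,t,\cdot)$ be the unique minimizing geodesic from $f_x(t)$ to $\beta_t(1)$, followed by $\overline{\beta_t}$.

Refine these neighborhoods to an open cover $U_1,\dots,U_m$ of $D^i$ in which each point lies in at most $i+1$ sets. The open vertex stars of a fine triangulation will do. By restriction, each $U_j$ carries a map $h_j$ satisfying (a)--(d). Choose a partition of unity $\{\phi_j\}$ with $\supp\phi_j\subset U_j$, and continuous functions $\psi_j:D^i\to I$ with $\supp\psi_j\subset U_j$ and $\psi_j=1$ on $\supp\phi_j$. Put $t_j=\phi_1+\dots+\phi_j$, so that
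$$0=t_0(x)\le t_1(x)\le\dots\le t_m(x)=1 .$$

For $x\in U_j$ and $\tau\in I$, let $g_j^\tau(x)$ be the image under $h_j(x,\cdot,\cdot)$ of the following path along three sides of a rectangle in $I\times I$, each side being traversed in time $1/3$:
\begin{equation}\label{eq:rectangle}
(t_{j-1},0)\longrightarrow(t_{j-1},\tau\psi_j)\longrightarrow(t_j,\tau\psi_j)\longrightarrow(t_j,0).
\end{equation}
Here all functions are evaluated at $x$. For $x\notin\supp\psi_j$, let $g_j^\tau(x)$ be the constant path at $f_x(t_j(x))$. These two definitions apply on open sets that cover $D^i$. They agree on the overlap, because $\psi_j=\phi_j=0$ there. Thus $g_j^\tau(x)$ is a path from $f_x(t_{j-1}(x))$ to $f_x(t_j(x))$ that depends continuously on $(x,\tau)\in D^i\times I$. Set
$$G^\tau_x=g_1^\tau(x)*g_2^\tau(x)*\dots*g_m^\tau(x),$$
each factor being traversed in time $1/m$.

The path $G_x^\tau$ has the same endpoints as $f_x$, and by (d) it is constant when $x\in\partial D^i$. So $G^\tau$ is a homotopy of sweepouts. By (a), $G_x^0=f_x\circ\theta_x$, where $\theta_x:I\to I$ fixes $0$ and $1$ and depends continuously on $x$. Interpolating linearly between $\theta_x$ and the identity shows that $G^0$, and hence $G^1$, is homotopic to $f$.

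It remains to measure $G^1_x$. When $\tau=1$, the middle side of \eqref{eq:rectangle} contributes no length: if $\phi_j(x)=0$, it is a single point, and if $\phi_j(x)>0$, then $\psi_j(x)=1$ and it is mapped to a single point by (b). By (c), the other two sides contribute at most $r+\epsilon$ each. Since $g_j^1(x)$ is constant unless $x\in U_j$, which holds for at most $i+1$ indices $j$, we obtain $\ell(G^1_x)\le2(i+1)(r+\epsilon)$.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In either case of the hypothesis, the property holds restricted to some point $p\in V$. By Lemmas \ref{lem:tether} and \ref{lem:short}, for every small $\epsilon>0$ the non-trivial sweepout $f$ is homotopic to a sweepout by curves of length at most $2(i+1)(c+d+\epsilon)$. Proposition \ref{prop:minmax} gives an orthogonal chord of at most this length. A shortest chord therefore has length at most $2(i+1)(c+d)$. Since $i\ge1$ and $c>2ka\ge2d$,
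$$2c(2i+1)-2(i+1)(c+d)=2ic-2(i+1)d\ge2i(c-2d)>0,$$
which is the remaining inequality.
\end{proof}

\noindent The assumption $i>0$ was needed only for the last inequality, so the bound $2(i+1)(c+d)$ also holds for a non-trivial sweepout with $i=0$.

\section{An Application of Theorem \ref{thm:main}}\label{sec:application}

We use the following theorem of Y. Liokumovich, A. Nabutovsky and R. Rotman \cite[Main Theorem B]{LNR}. {\em For every point $p$ of a Riemannian $2$-sphere of area $A$ and diameter $D$, the sphere is swept out by a continuous one-parameter family of simple loops based at $p$, which pairwise meet only at $p$ and have length at most}
$$R=664\sqrt A+2D .$$
The idea of turning a free boundary contraction into a based one, by joining the moving endpoints to $p$ within $N$, comes from the Curve Shortening Lemma of \cite{BCGRS}.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
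We find a sweepout as in \cite[Section 2]{BCGRS}. Since $H_n(M;\Z_2)\ne0$ and $H_n(N;\Z_2)=0$, the manifold $M$ cannot be deformed into $N$. By the Compression Lemma \cite[Lemma 4.6]{Hatcher}, $\pi_{i+1}(M,N)$ is then non-trivial for some $0\le i\le n-1$. Slicing $D^{i+1}$ into parallel segments turns a non-trivial element into a non-trivial $i$-parameter sweepout.

Fix $p\in N$ and a family of loops in $N$ as in the theorem quoted above. Each $y\in N\setminus\{p\}$ lies on exactly one of them. Let $\mu_y$ be the initial arc of that loop from $p$ to $y$. Then $\ell(\mu_y)\le R$, and $\mu_y$ depends continuously on $y$ by uniqueness and compactness.

We may assume that no orthogonal chord has length at most $3d$, as otherwise we are done. Let $0<\delta\le d/3$, and choose $q\in N\setminus\{p\}$ with $\ell(\mu_q)\le\delta$. Let $\alpha$ be a loop in $M$ based at $p$ of length at most $2d+\delta$. By Proposition \ref{prop:minmax} with $i=0$, the loop $\alpha_0=\overline{\mu_q}*\alpha*\mu_q$ can be deformed to a point curve through paths $\alpha_\tau\in\Omega_NM$ of length at most $2d+3\delta$. Sliding this point along $N$, we may take $\alpha_1$ to be the point curve $q$.

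The endpoints of $\alpha_\tau$ now trace two loops in $N$ based at $q$. As $N$ is a surface, these can be uniformly approximated by loops in $N\setminus\{p\}$ based at $q$. After attaching short minimizing geodesics to both ends of $\alpha_\tau$, we may therefore assume that its endpoints $y_\tau$ and $z_\tau$ lie in $N\setminus\{p\}$ and that $\ell(\alpha_\tau)\le2d+5\delta$. The loops
$$\mu_{y_\tau}*\alpha_\tau*\overline{\mu_{z_\tau}}$$
are based at $p$ and have length at most $c=2R+2d+5\delta$. Retracting the copies of $\mu_q*\overline{\mu_q}$ along themselves turns the first of these loops into $\alpha$ and the last into the point curve $p$.

Thus $V=M$ has the effective loop shortening property with parameters $c$, $d$ and $1$, restricted to $p$. By Theorem \ref{thm:main} and the remark after its proof, a shortest orthogonal chord has length at most $2n(c+d)$. Letting $\delta$ tend to zero gives the bound $2n(2R+3d)=n(6d+8D+2656\sqrt A)$.
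\end{proof}

\end{document}
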